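\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cI}{{\mathcal I}}
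\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\Dk}{\underline{Rep}(S_{\nu})}
\newcommand{\Dab}{\underline{Rep}^{ab}(S_{\nu})}
\newcommand{\hO}{\widehat{O}}
\newcommand{\hSW}{\widehat{SW}}
\newcommand{\hRes}{\widehat{\mathfrak{Res}}}
\newcommand{\rlim}{\varprojlim_{n \geq 1,\ \mathrm{restr}}}

\begin{document}

\title{Schur-Weyl duality for Deligne categories: a direct proof in the limit case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova Aizenbud proved that, for every $\nu \in \bC$, the Schur-Weyl functor is an anti-equivalence from the abelian envelope of the Deligne category $\Dk$ to a localization of a parabolic category $O$ for $\gl_\infty$, and also to the restricted inverse limit of the corresponding localizations for $\gl_n$. Her proof rests on a block-by-block study of the case of finite rank.

We give a short proof which treats all values of $\nu$ and all ranks together. It has two ingredients. A diagonal Gram matrix shows that the non-polynomial weight spaces of the complex tensor power are injective objects. A reordering of matrix units shows that the Schur-Weyl functor takes each weight space to the universal module generated by a vector of that weight. The duality in finite rank is obtained along the way.
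\end{abstract}

\keywords{Deligne categories, Schur-Weyl duality}
\maketitle

\section{Introduction}

\subsection{}
In \cite{D}, P. Deligne attached to each complex number $\nu$ a Karoubian tensor category $\Dk$, which plays the role of the representations of a symmetric group on $\nu$ letters. It is a full subcategory of an abelian tensor category $\Dab$, its abelian envelope (\cite{D, CO2}).

Let $N \in \bZ_{\geq 1} \cup \{\infty\}$. Developing an idea of P. Etingof \cite{E}, I. Entova Aizenbud \cite{EA, EA2} defined the complex tensor power $(\bC^N)^{\underline{\otimes}\nu}$, an $Ind$-object of $\Dk$ on which $\gl_N$ acts. The contravariant functor
$$SW_N := \Hom(\,\cdot\,, (\bC^N)^{\underline{\otimes}\nu})$$
takes $\Dab$ to a parabolic category $O_N$ of $\gl_N$-modules. Passing to the Serre quotient $\hO_N$ of $O_N$ by the polynomial modules gives a functor $\hSW_N$. These functors are compatible with lowering the rank, so they fit into a commutative diagram
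$$\xymatrix{ \Dab^{op} \ar[rr]^-{\hSW_{\lim}} \ar[rrd]_{\hSW_{\infty}} && \rlim \hO_n \\ && \hO_{\infty} \ar[u]_{\widehat{\Gamma}_{\lim}} }$$
Here the restricted inverse limit consists of the compatible sequences of objects of bounded length. Our purpose is to give a simpler proof of the main result of \cite{EA2}.

\begin{theorem*}[Entova Aizenbud]
For every $\nu \in \bC$, all three functors in this diagram are equivalences of abelian categories.
\end{theorem*}

In particular, $\hO_\infty$ inherits the structure of a rigid symmetric monoidal category.

The proof in \cite{EA2}, which is the only earlier one known to us, starts from the theorem of \cite{EA} that $\hO_n$ is a Serre quotient of $\Dab^{op}$ for finite $n$. That theorem is proved by describing the blocks on both sides and computing the images of the simple and the projective objects. One then shows that suitable filtrations stabilize as $n$ grows, applies the formalism of \cite{EA1}, and separately identifies $O_\infty$ with a restricted inverse limit.

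We work instead with the weight spaces $T_\alpha$ of the complex tensor power, and prove two facts about them.
\begin{enumerate}
\item If $\alpha_1 \notin \bZ_+$, then $T_\alpha$ is injective in $\Dab$. For $N = \infty$, every object embeds in a finite sum of such $T_\alpha$ (Proposition \ref{prop:inj}).
\item The module $SW_N(T_\alpha)$ represents the functor $M \mapsto M_\alpha$ on $O_N$ (Proposition \ref{prop:key}).
\end{enumerate}
A module in $O_N$ is polynomial exactly when it has no weights with $\alpha_1 \notin \bZ_+$. Hence $\hSW_\infty$ matches a family of injective cogenerators with a family of projective generators, and is therefore an anti-equivalence. For finite $N$ the same argument proves the theorem of \cite{EA}, and the statement about the inverse limit is a formal consequence. No description of blocks, simple objects or Verma modules is needed, and no result of \cite{EA, EA1, EA2} is used. About the abelian envelope we use only the two general properties stated in Subsection \ref{ssec:env}.

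The plan is modelled on the classical theory of the Schur algebra and the Schur functor (\cite{Gr}). Fact (2) is an analogue in complex rank of the presentation of Schur algebras by S. Doty and A. Giaquinto \cite{DG}, who also use truncated PBW bases. Triangularity statements like Lemma \ref{lem:triang} go back at least to \cite{BLM}. The basis in Lemma \ref{lem:basis} was interpolated by N. Harman and by C. Ryba (see \cite{R, DK}).

The closest recent work is that of A. Day and J. Kujawa \cite{DK}. They show that the algebra $\bigoplus_{\alpha, \beta} \Hom(T_\alpha, T_\beta)$ is a quotient of the idempotented enveloping algebra of $\gl_n$, so that its finitely generated modules form a full subcategory of the parabolic category $O$. Their description of this subcategory is conditional on a presentation of the algebra (\cite[Remark 8.7.3]{DK}); fact (2) plays the role of such a presentation here. In characteristic $p \geq 3$, K. Ganapathy, N. Harman and A. Snowden \cite{GHS} realize the Deligne category as a Serre quotient of a category of interpolated polynomial functors.

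\subsection{Notation and structure of the paper}
We work over $\bC$ and fix $\nu \in \bC$. We write $\bZ_+ = \{0, 1, 2, \dots\}$ and $[k] = \{1, \dots, k\}$. The rank $N$ may be infinite, while $n$ is always finite. Our $O_N$, $\hO_N$ and $SW_N$ are denoted in \cite{EA2} by $O^{\mathfrak{p}_N}_{\nu, \bC^N}$, $\hO^{\mathfrak{p}_N}_{\nu, \bC^N}$ and $SW_{\nu, \bC^N}$.

We use the basic properties of Serre quotients (\cite[Chapter III]{Ga}). In particular, morphisms in the quotient of an abelian category $\mathcal{A}$ by a Serre subcategory $\cK$ are given by
\begin{equation}\label{eq:serre}
\Hom_{\mathcal{A}/\cK}(X, Y) = \varinjlim \Hom_{\mathcal{A}}(X', Y/Y'),
\end{equation}
where $X' \subset X$ and $Y' \subset Y$ run over the subobjects with $X/X', Y' \in \cK$.

Section \ref{sec:Del} deals with the Deligne category and Section \ref{sec:O} with the category $O_N$. Section \ref{sec:T} describes the weight spaces of the complex tensor power. Section \ref{sec:SW} proves the duality for every $N$, and Section \ref{sec:lim} treats the inverse limit.

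\section{The Deligne category \texorpdfstring{$\Dk$}{}}\label{sec:Del}

\subsection{Description by matchings}\label{ssec:match}
We recall the construction of \cite[Section 2]{D}. Let $\Inj(k, d)$ be the $S_d$-set of injective maps $[k] \to [d]$. A {\it matching} is a subset $R \subset [k] \times [l]$ on which both projections are injective. A pair $x \in \Inj(k, d)$, $y \in \Inj(l, d)$ determines the matching $R(x, y) = \{(a, b) : x(a) = y(b)\}$. For $d \geq k + l$, the operators
$$\theta_R : \bC \Inj(k, d) \to \bC \Inj(l, d), \qquad x \mapsto \sum_{y \,:\, R(x, y) = R} y$$
form a basis of the space of $S_d$-equivariant maps. The structure constants of composition in these bases are polynomials in $d$.

Evaluating these polynomials at $\nu$ gives a category with objects $\Delta_k$ ($k \in \bZ_+$), in which the symbols $\theta_R$ form a basis of $\Hom(\Delta_k, \Delta_l)$. The category $\Dk$ is obtained from it by adjoining finite direct sums and direct summands.

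Thus, if we compose morphisms whose coefficients are polynomial in $\nu$, the coefficients of the result are again polynomial in $\nu$. They can be found by computing in representations of $S_d$ for $\nu = d \gg 0$. We refer to this as {\it interpolation}.

\subsection{The abelian envelope}\label{ssec:env}
We will use the following known properties of $\Dab$.
\begin{enumerate}
\item[(A1)] It is a $\bC$-linear abelian category whose objects have finite length, and it contains $\Dk$ as a full subcategory.
\item[(A2)] Each of its objects is a quotient of a finite direct sum of objects $\Delta_k$, and also a subobject of such a sum.
\end{enumerate}
For $\nu \notin \bZ_+$ these hold because $\Dab = \Dk$ is semisimple (\cite[Th\'eor\`eme 2.18]{D}). For $\nu \in \bZ_+$, see \cite[Proposition 8.19]{D} for (A1). The first half of (A2) is due to Comes and Ostrik (\cite[Section 4]{CO2}; see also \cite[Section 2]{FHL}), and the second half follows by taking duals.

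The next proposition can also be extracted from \cite{CO2}. We derive it directly from (A1) and (A2), by a variant of the usual trace form argument.

\begin{proposition}\label{prop:inj}
\mbox{}
\begin{enumerate}
\item[(a)] If $\nu - k \notin \bZ_+$, then $\Delta_k$ is injective in $\Dab$.
\item[(b)] Every object of $\Dab$ embeds in a finite direct sum of objects $\Delta_k$ with $\nu - k \notin \bZ_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $f \in \End(\Delta_k)$, let $c(f)$ be the coefficient of the identity matching in $f$. For matchings $R, R' \subset [k] \times [l]$, with $R^{t}$ denoting the transpose of $R$, we have
$$c(\theta_{R^{t}} \circ \theta_{R'}) = \delta_{R, R'} \prod_{i = 0}^{l - \abs{R} - 1} (\nu - k - i).$$
Indeed, for $\nu = d \gg 0$ and a fixed $x \in \Inj(k, d)$, both sides count the $y \in \Inj(l, d)$ with $R(x, y) = R = R'$. The product is non-zero by our assumption. So for any finite direct sum $Y$ of objects $\Delta_l$, the pairing
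$$\Hom(Y, \Delta_k) \times \Hom(\Delta_k, Y) \to \bC, \qquad (g, f) \mapsto c(g \circ f)$$
is perfect.

We must show that every monomorphism $\iota : \Delta_k \to Y$ in $\Dab$ splits. By (A2), we may enlarge $Y$ to a finite direct sum of objects $\Delta_l$. The map $\End(\Delta_k) \to \Hom(\Delta_k, Y)$, $f \mapsto \iota \circ f$, is injective. Its transpose with respect to the pairings above is the map $\Hom(Y, \Delta_k) \to \End(\Delta_k)$, $g \mapsto g \circ \iota$, which is therefore surjective. Thus $\iota$ splits.

(b) By (A2), it suffices to embed $\Delta_k$ in $\Delta_{k+1}$ for every $k$. Let $\rho : \Delta_k \to \Delta_{k+1}$ be given by the matching $\{(a, a) : a \in [k]\}$; for $\nu = d$ it sends an injection to the sum of its extensions to $[k+1]$. For a matching $R \subset [l] \times [k]$, the morphism $\rho \circ \theta_R$ is the sum of the $\theta_{R'}$ over all matchings $R' \subset [l] \times [k+1]$ with $R' \cap ([l] \times [k]) = R$. These sums are non-empty and have disjoint supports, so composition with $\rho$ is injective on $\Hom(\Delta_l, \Delta_k)$. Hence $\Hom(\Delta_l, \Ker \rho) = 0$ for all $l$, and $\Ker \rho = 0$ by (A2).
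\end{proof}

\section{The parabolic category \texorpdfstring{$O$}{O}}\label{sec:O}

This section recalls the definitions of \cite{EA2} and restates them in terms of weights.

\subsection{Definition and specialization functors}
Let $e_1, e_2, \dots$ be the standard basis of $\bC^N$, and let $U_N$ be the span of the $e_i$ with $i \geq 2$. The Lie algebra $\gl_N$ is spanned by the matrix units $E_{ij}$. It decomposes as
$$\gl_N = \fu^- \oplus \left( \bC E_{11} \oplus \gl(U_N) \right) \oplus \fu^+,$$
where $\fu^-$ is spanned by the $E_{i1}$ and $\fu^+$ by the $E_{1i}$, $i \geq 2$. Both $\fu^{\pm}$ are abelian, and $\cU(\fu^-) = \Sym(U_N)$. We write $S^\lambda$ for the Schur functor of a partition $\lambda$.

\begin{definition}
The category $O_N$ consists of the $\gl_N$-modules $M$ with the following properties.
\begin{enumerate}
\item[(O1)] As a $\gl(U_N)$-module, $M$ is a direct sum of simple modules $S^\lambda U_N$, and $E_{11}$ acts on each summand $S^\lambda U_N$ by $\nu - \abs{\lambda}$.
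\item[(O2)] $M = \Sym(U_N) \cdot W$ for some finite sum $W$ of these summands.
\end{enumerate}
\end{definition}

\begin{notation}
Let $\Lambda_N$ be the set of weights $\alpha = (\alpha_1, \alpha_2, \dots)$ of $\gl_N$ such that the $\alpha_i$ with $i \geq 2$ lie in $\bZ_+$ and are almost all zero, and
$$\alpha_1 = \nu - \abs{\alpha}, \qquad \text{where } \abs{\alpha} := \sum_{i \geq 2} \alpha_i.$$
Put $\Lambda_N^\circ = \{\alpha \in \Lambda_N : \alpha_1 \notin \bZ_+\}$. For $n \leq N$, we embed $\Lambda_n$ in $\Lambda_N$ by appending zeros.
\end{notation}

Condition (O1) passes to submodules and quotients, and it implies that $M = \bigoplus_{\alpha \in \Lambda_N} M_\alpha$. Since $\fu^+$ lowers $\abs{\alpha}$ by one, it acts locally nilpotently; this further condition of \cite{EA2} is thus automatic. For $i \neq j$, the operator $E_{ij}$ lowers the $j$-th coordinate of a weight by one. It follows that
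\begin{equation}\label{eq:kill}
E_{ij} M_\alpha = 0 \quad \text{for all } i, \text{ whenever } j \geq 2 \text{ and } \alpha_j = 0.
\end{equation}

For $n \leq N$, the {\it specialization} $\Gamma_n M$ is the $\gl_n$-module of vectors killed by all $E_{ij}$ with $i, j > n$. By \eqref{eq:kill},
$$\Gamma_n M = \bigoplus_{\alpha \in \Lambda_n} M_\alpha.$$
This operation is exact. It takes $S^\lambda U_N$ to $S^\lambda U_n$, and $\Sym(U_N) \cdot W$ to $\Sym(U_n) \cdot (W \cap \Gamma_n M)$. So it defines an exact functor $\Gamma_n : O_N \to O_n$. For $N = n + 1$, this is the restriction functor $\mathfrak{Res}_{n, n+1}$ of \cite{EA2}.

\subsection{Localization}
A $\gl_N$-module is called {\it polynomial} if it is a finite direct sum of modules $S^\mu \bC^N$. The following facts are standard; the argument for (b) is that of \cite{Sn}.

\begin{lemma}\label{lem:O}
\mbox{}
\begin{enumerate}
\item[(a)] A module satisfying {\rm (O1)} lies in $O_N$ if and only if it is finitely generated over $\gl_N$.
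\item[(b)] The category $O_N$ is closed under taking submodules.
\item[(c)] A module $M \in O_N$ is polynomial if and only if $M_\alpha = 0$ for all $\alpha \in \Lambda_N^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition (O2) implies finite generation, since the summands of $W$ are simple. Conversely, take finitely many weight vectors generating $M$. By \eqref{eq:kill} and local nilpotence, they generate a finite-dimensional $\fu^+$-module. It lies in a finite sum $W$ of the summands in (O1), and $M = \Sym(U_N) \cdot W$ by the PBW theorem.

(b) For finite $N$, the algebra $\cU(\gl_N)$ is noetherian. Let $N = \infty$ and $M' \subset M \in O_\infty$. By (O2) and Pieri's rule, there is an $n$ such that every $\lambda$ occurring in $M$ has fewer than $n$ rows, so that $S^\lambda U_n \neq 0$. Then $M'$ is generated by $\Gamma_n M' \subset \Gamma_n M$, which is finitely generated over $\gl_n$.

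(c) The condition is clearly necessary, so assume that it holds. If $N$ is finite, then $M$ has finitely many weights, and it is finite-dimensional by (O2). It is then a direct sum of simple modules whose highest weights are partitions.

If $N = \infty$, choose $n$ such that $\Gamma_n M$ generates $M$. By the finite case, $M$ is generated by finitely many highest weight vectors of $\Gamma_n M$. Let $v$ be one of them, of weight $\mu$. By \eqref{eq:kill}, $v$ is a highest weight vector of the polynomial module $\Gamma_m M$ for every $m \geq n$, so $\cU(\gl_m) v$ is simple. Hence $\cU(\gl_\infty) v$ is the simple module of highest weight $\mu$, which is $S^\mu \bC^\infty$.
\end{proof}

Thus $O_N$ is abelian, and its polynomial modules form a Serre subcategory. We denote the Serre quotient by $\hO_N$. The functors $\Gamma_n$ and $\mathfrak{Res}_{n, n+1}$ induce exact functors $\widehat{\Gamma}_n$ and $\hRes_{n, n+1}$ between the quotients.

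\section{Complex tensor powers and their weight spaces}\label{sec:T}

\subsection{The complex tensor power}
For $d \in \bZ_+$, there is an isomorphism
$$\bigoplus_{k \geq 0} \left( U_N^{\otimes k} \otimes \bC \Inj(k, d) \right)^{S_k} \longrightarrow (\bC^N)^{\otimes d}.$$
It is induced by sending $u_1 \otimes \dots \otimes u_k \otimes x$ to the pure tensor with $u_a$ in position $x(a)$ and $e_1$ in all other positions. On the $k$-th summand, $E_{11}$ acts by $d - k$ and $\gl(U_N)$ acts through $U_N^{\otimes k}$. For $i \geq 2$, the remaining matrix units act by
\begin{equation}\label{eq:action}
E_{i1} = \frac{1}{k+1} \sum_{a = 1}^{k+1} e_i^{(a)} \otimes res_a^*, \qquad E_{1i} = \sum_{a = 1}^{k} (e_i^*)^{(a)} \otimes res_a.
\end{equation}
Here $e_i^{(a)}$ inserts $e_i$ as the $a$-th tensor factor, and $(e_i^*)^{(a)}$ contracts the $a$-th factor with $e_i^*$. The map $res_a$ deletes the $a$-th entry of an injection, and $res_a^*$ is its transpose. Both are of the form $\theta_R$, so they make sense for every $\nu$.

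\begin{definition}[{\cite[Section 6]{EA}, \cite{EA2}}]
The {\it complex tensor power} is the $Ind$-object
$$T = (\bC^N)^{\underline{\otimes}\nu} := \bigoplus_{k \geq 0} \left( U_N^{\otimes k} \otimes \Delta_k \right)^{S_k},$$
with the action of $\gl_N$ given by the formulas above, with $\nu$ in place of $d$.
\end{definition}

The relations of $\gl_N$ hold by interpolation. Rescaling the summands would change the constants in \eqref{eq:action}, but not the isomorphism class of $T$.

\subsection{Weight spaces}
We have $T = \bigoplus_{\alpha \in \Lambda_N} T_\alpha$. Fix $\alpha \in \Lambda_N$ and put $k = \abs{\alpha}$. Colour the set $[k]$ so that $\alpha_j$ points have colour $j$ for each $j \geq 2$, and let $S_\alpha \subset S_k$ be the group of permutations preserving the colours. The weight space of $U_N^{\otimes k}$ of weight $(\alpha_2, \alpha_3, \dots)$ is the permutation module on $S_k / S_\alpha$. Hence
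\begin{equation}\label{eq:Talpha}
T_\alpha \cong (\Delta_k)^{S_\alpha}.
\end{equation}
This is a direct summand of $\Delta_k$, and it is all of $\Delta_k$ when $\alpha_j \leq 1$ for all $j \geq 2$.

When we vary $\nu$, we keep $\alpha_2, \alpha_3, \dots$ fixed. For $\nu = d \gg 0$, we view the standard basis vectors of $(\bC^N)^{\otimes d}$ as words of length $d$ in the letters $1, 2, \dots$. Then $T_\alpha$ corresponds to the span of the words in which each letter $j$ occurs $\alpha_j$ times.

By an {\it array} we mean a family $A = (a_{ij})_{i \neq j}$ of non-negative integers, almost all zero, indexed by the off-diagonal matrix units of $\gl_N$. We put $\abs{A} = \sum a_{ij}$ and
$$E^A = \prod_{i \neq j} E_{ij}^{a_{ij}} \in \cU(\gl_N),$$
with the factors in some fixed order. We call $A$ {\it $\alpha$-admissible} if
$$\sum_{i \,:\, i \neq j} a_{ij} \leq \alpha_j \quad \text{for every } j \geq 2.$$
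For such an $A$ and a word $w$ of weight $\alpha$, let $\xi_A(w)$ be the sum of all words $w'$ with the following property: for all $i \neq j$, there are exactly $a_{ij}$ positions at which $w$ has the letter $j$ and $w'$ has the letter $i$.

\begin{lemma}\label{lem:basis}
The operators $\xi_A$, for $\alpha$-admissible $A$, are given by combinations of matchings whose coefficients do not depend on $d$. For every $\nu$, these combinations form a basis of $\Hom(T_\alpha, T) = \bigoplus_\beta \Hom(T_\alpha, T_\beta)$.
\end{lemma}

\begin{proof}
Let $\beta \in \Lambda_N$, $l = \abs{\beta}$, and colour $[l]$ according to $\beta$. By \eqref{eq:Talpha}, the space $\Hom(T_\alpha, T_\beta)$ has a basis consisting of the sums of the $\theta_R$ over the $S_\alpha \times S_\beta$-orbits of matchings $R \subset [k] \times [l]$.

Declare the missing partner of an unmatched point to have colour $1$. For $i \neq j$, let $a_{ij}$ be the number of resulting pairs with colour $j$ on the side of $[k]$ and colour $i$ on the side of $[l]$. For $j \geq 2$, the remaining $\alpha_j - \sum_{i \neq j} a_{ij}$ points of colour $j$ in $[k]$ are matched with points of their own colour. Thus the array $A$ determines both $\beta$ and the orbit of $R$, and the arrays which occur are exactly the $\alpha$-admissible ones.

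Now let $\nu = d \gg 0$. An injection $x \in \Inj(k, d)$ defines a word, with the colour of $a$ in position $x(a)$ and the letter $1$ elsewhere. The array of $R(x, y)$ counts the positions at which the word of $x$ has $j$ and the word of $y$ has $i$. So the orbit sum with array $A$ acts as $\xi_A$, up to a non-zero factor which depends only on the orders of $S_k$, $S_l$, $S_\alpha$ and $S_\beta$.
\end{proof}

Let $v_\alpha \in \Hom(T_\alpha, T)$ be the inclusion. The Lie algebra $\gl_N$ acts on $\Hom(T_\alpha, T)$ through $T$.

\begin{lemma}\label{lem:triang}
The vectors $E^A v_\alpha$, for $\alpha$-admissible $A$, form a basis of $\Hom(T_\alpha, T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basis}, it is enough to show that
$$E^A v_\alpha \in \Big( \prod_{i \neq j} a_{ij}! \Big) \, \xi_A + \operatorname{span} \{ \xi_B : \abs{B} < \abs{A} \}.$$
By interpolation, we may assume that $\nu = d \gg 0$. Then $E_{ij}$ acts on a word by replacing one letter $j$ with $i$ in all possible ways. Expand $E^A w$ accordingly, for a word $w$ of weight $\alpha$. The terms in which the $\abs{A}$ factors act at distinct positions add up to $(\prod a_{ij}!) \, \xi_A(w)$. All other terms differ from $w$ in fewer than $\abs{A}$ positions. The words in $\xi_B(w)$ differ from $w$ in exactly $\abs{B}$ positions, so the claim follows.
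\end{proof}

\section{Schur-Weyl duality for \texorpdfstring{$\Dab$ and $\gl_N$}{the Deligne category and gl(N)}}\label{sec:SW}

\subsection{The Schur-Weyl functor}

\begin{definition}
For $X \in \Dab$, put
$$SW_N(X) := \Hom(X, T) = \bigoplus_{k \geq 0} \left( U_N^{\otimes k} \otimes \Hom(X, \Delta_k) \right)^{S_k}.$$
\end{definition}

This $\gl_N$-module satisfies (O1). The definitions give canonical identifications
\begin{equation}\label{eq:SW}
SW_N(X)_\alpha = \Hom(X, T_\alpha), \qquad \Gamma_n \circ SW_N = SW_n \quad (n \leq N).
\end{equation}
Put $P_\alpha := SW_N(T_\alpha)$. By Lemma \ref{lem:triang}, this module is generated by the vector $v_\alpha$ of weight $\alpha$, so it lies in $O_N$ by Lemma \ref{lem:O}(a).

It follows that $SW_N(X) \in O_N$ for all $X$. Indeed, for $N = \infty$ every $\Delta_k$ is isomorphic to some $T_\alpha$. So by (A2), $SW_\infty(X)$ embeds in a finite direct sum of modules $P_\alpha$, and Lemma \ref{lem:O}(b) applies. The case of finite rank follows by applying $\Gamma_n$. We denote by $\hSW_N$ the composition of $SW_N$ with the quotient functor $O_N \to \hO_N$.

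The following proposition is the main step of the proof.

\begin{proposition}\label{prop:key}
For all $\alpha \in \Lambda_N$ and $M \in O_N$, evaluation at $v_\alpha$ is an isomorphism
$$\Hom_{O_N}(P_\alpha, M) \stackrel{\sim}{\longrightarrow} M_\alpha.$$
\end{proposition}

\begin{proof}
We claim that if $z$ is a vector of weight $\alpha$ in a module from $O_N$, then $\cU(\gl_N) z$ is spanned by the vectors $E^A z$ with $\alpha$-admissible $A$.

Consider a product of $r$ matrix units applied to $z$, and use induction on $r$. Modulo shorter products, we may reorder the factors as we like. If one factor is diagonal, we let it act first; it acts by a scalar, and we are left with a shorter product. Otherwise, the product is a reordering of some $E^A$. If $A$ is not $\alpha$-admissible, then $\sum_{i \neq j} a_{ij} > \alpha_j$ for some $j \geq 2$, and we let all the factors $E_{ij}$ with this $j$ act first. Each of them lowers the $j$-th coordinate of the weight by one. Together they make it negative, so they kill $z$. This proves the claim.

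Given $v \in M_\alpha$, apply the claim to $z = (v_\alpha, v) \in P_\alpha \oplus M$. The submodule generated by $z$ is spanned by the vectors $(E^A v_\alpha, E^A v)$ with $\alpha$-admissible $A$. By Lemma \ref{lem:triang}, their first components form a basis of $P_\alpha$. So this submodule is the graph of a homomorphism $P_\alpha \to M$ taking $v_\alpha$ to $v$. Such a homomorphism is unique, since $v_\alpha$ generates $P_\alpha$.
\end{proof}

Let $\cI_N$ be the class of finite direct sums of objects $T_\alpha$ with $\alpha \in \Lambda_N^\circ$.

\begin{corollary}\label{cor:key}
\mbox{}
\begin{enumerate}
\item[(a)] For $X \in \Dab$ and $I \in \cI_N$, the functor $\hSW_N$ induces a bijection
$$\Hom(X, I) \longrightarrow \Hom_{\hO_N}(\hSW_N(I), \hSW_N(X)).$$
\item[(b)] Every object of $\hO_N$ is a quotient of $\hSW_N(I)$ for some $I \in \cI_N$.
\end{enumerate}
\end{corollary}

\begin{proof}
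(a) We may assume that $I = T_\alpha$ with $\alpha \in \Lambda_N^\circ$. Polynomial modules have no vectors of weight $\alpha$. So a submodule of $P_\alpha$ with polynomial quotient contains $v_\alpha$, and is all of $P_\alpha$. For the same reason, $(M/M')_\alpha = M_\alpha$ for any polynomial submodule $M'$ of a module $M \in O_N$. Now \eqref{eq:serre} and Proposition \ref{prop:key} give $\Hom_{\hO_N}(P_\alpha, M) = M_\alpha$. For $M = SW_N(X)$, the map in question becomes the identification $\Hom(X, T_\alpha) = SW_N(X)_\alpha$ of \eqref{eq:SW}.

(b) Given $M \in O_N$, let $M^\circ$ be the submodule generated by the $M_\alpha$ with $\alpha \in \Lambda_N^\circ$. By Lemma \ref{lem:O}, $M^\circ$ is finitely generated and $M/M^\circ$ is polynomial. So $M \cong M^\circ$ in $\hO_N$, and by Proposition \ref{prop:key}, $M^\circ$ is a quotient of a finite direct sum of modules $P_\alpha$ with $\alpha \in \Lambda_N^\circ$.
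\end{proof}

\subsection{The duality}
Let $\cK_N$ be the full subcategory of objects of $\Dab$ killed by $\hSW_N$. By \eqref{eq:SW} and Lemma \ref{lem:O}(c),
\begin{equation}\label{eq:K}
\cK_N = \{ X : \Hom(X, T_\alpha) = 0 \text{ for all } \alpha \in \Lambda_N^\circ \}.
\end{equation}

\begin{theorem}\label{thm:SW}
For every $N \in \bZ_{\geq 1} \cup \{\infty\}$, the functor $\hSW_N$ is exact and induces an anti-equivalence
$$\Dab / \cK_N \longrightarrow \hO_N.$$
Moreover, $\cK_\infty = 0$. Thus $\hSW_\infty : \Dab \to \hO_\infty$ is an anti-equivalence of abelian categories.
\end{theorem}

\begin{proof}
Write $F = \hSW_N$. For $\alpha \in \Lambda_N^\circ$, the object $T_\alpha$ is injective, by \eqref{eq:Talpha} and Proposition \ref{prop:inj}(a). So $SW_N$ takes a short exact sequence to a complex which is exact in every weight $\alpha \in \Lambda_N^\circ$. The homology of this complex is polynomial by Lemma \ref{lem:O}(c), and hence $F$ is exact. The induced functor $\bar{F}$ on $\Dab / \cK_N$ is exact and kills no non-zero object, so it is faithful.

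By Corollary \ref{cor:key}, every $M \in \hO_N$ has a presentation
\begin{equation}\label{eq:pres}
F(I') \xrightarrow{F(g)} F(I) \longrightarrow M \longrightarrow 0
\end{equation}
with $I, I' \in \cI_N$ and $g : I \to I'$. Put $Y = \Ker g$. Then $M \cong F(Y)$, so $\bar{F}$ is essentially surjective. Furthermore, for every $X$, the map
\begin{equation}\label{eq:full}
F : \Hom(X, Y) \longrightarrow \Hom(F(Y), F(X))
\end{equation}
is bijective: by Corollary \ref{cor:key}(a), both sides are identified with the kernel of the map $\Hom(X, I) \to \Hom(X, I')$ induced by $g$.

Now let $Z \in \Dab$ be arbitrary, and take $M = F(Z)$. By Corollary \ref{cor:key}(a), the second arrow in \eqref{eq:pres} is $F(h)$ for some $h : Z \to I$, and $g \circ h = 0$. So $h$ factors through a morphism $Z \to Y$, which $F$ takes to an isomorphism. The kernel and cokernel of this morphism lie in $\cK_N$, so $Z \cong Y$ in $\Dab / \cK_N$. Together with \eqref{eq:full}, this shows that $\bar{F}$ is full.

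Finally, let $N = \infty$. Every $\Delta_k$ with $\nu - k \notin \bZ_+$ is isomorphic to $T_\alpha$ for some $\alpha \in \Lambda_\infty^\circ$. So $\cK_\infty = 0$, by \eqref{eq:K} and Proposition \ref{prop:inj}(b).
\end{proof}

\section{\texorpdfstring{$\Dab$}{The Deligne category} and the restricted inverse limit}\label{sec:lim}

\subsection{}
Write $F_n = \hSW_n$. By \eqref{eq:SW}, we have $\hRes_{n-1, n} \circ F_n = F_{n-1}$ and $\widehat{\Gamma}_n \circ \hSW_\infty = F_n$. By \eqref{eq:K},
\begin{equation}\label{eq:chain}
\cK_1 \supset \cK_2 \supset \cdots, \qquad \bigcap_{n \geq 1} \cK_n = \cK_\infty = 0.
\end{equation}
By Theorem \ref{thm:SW}, every object of $\hO_n$ is isomorphic to some $F_n(X)$, and the length of $F_n(X)$ is the number of composition factors of $X$ lying outside $\cK_n$. In particular, the objects of $\hO_n$ have finite length, and $\hRes_{n-1, n}$ does not increase lengths.

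\begin{definition}[{\cite[Section 4]{EA1}}]
An object of the {\it restricted inverse limit} $\rlim \hO_n$ is a sequence of objects $M_n \in \hO_n$ of bounded length, together with isomorphisms $\phi_n : \hRes_{n-1, n}(M_n) \to M_{n-1}$ for $n \geq 2$. A morphism is a sequence of morphisms compatible with the $\phi_n$.
\end{definition}

The length of $F_n(X)$ is at most that of $X$. So $X \mapsto (F_n(X))_{n \geq 1}$ defines a contravariant functor $\hSW_{\lim}$ to this category.

\begin{theorem}\label{thm:lim}
The functor $\hSW_{\lim} : \Dab \to \rlim \hO_n$ is an anti-equivalence of abelian categories.
\end{theorem}

\begin{proof}
Call an object of $\Dab$ {\it $n$-reduced} if it has no simple subobject and no simple quotient in $\cK_n$. We make three observations.
\begin{enumerate}
\item[(i)] The functor $F_n$ is fully faithful on $n$-reduced objects. This follows from \eqref{eq:serre} and Theorem \ref{thm:SW}.
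\item[(ii)] Every $M \in \hO_n$ is isomorphic to $F_n(X)$ for an $n$-reduced $X$. Indeed, take $X$ of minimal length with $F_n(X) \cong M$.
\item[(iii)] Every object is $m$-reduced for some $m$, and an $m$-reduced object is $n$-reduced for all $n \geq m$. This follows from \eqref{eq:chain}, since objects have finite length.
\end{enumerate}

Let $X, Y \in \Dab$, and choose $m$ such that both are $m$-reduced. Let $(f_n)_n$ be a morphism $\hSW_{\lim}(Y) \to \hSW_{\lim}(X)$. By (i), for each $n \geq m$ there is a unique $g_n : X \to Y$ with $f_n = F_n(g_n)$. Compatibility gives $F_m(g_n) = f_m$, so $g_n = g_m$. It also gives $f_n = F_n(g_m)$ for $n < m$. Thus $\hSW_{\lim}$ is fully faithful.

Now let $(M_n, \phi_n)_n$ be an object of the restricted inverse limit. The lengths of the $M_n$ are weakly increasing and bounded, so there is an $m$ such that they are constant for $n \geq m$. By (ii), we may assume that $M_n = F_n(X_n)$ with $X_n$ an $n$-reduced object. For $n \geq m$, the objects $F_n(X_n)$ and $F_m(X_n) \cong M_m$ have the same length. So any composition factor of $X_n$ which lies in $\cK_m$ also lies in $\cK_n$. Hence $X_n$ is $m$-reduced.

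For $n > m$, it now follows from (i) and (iii) that $\phi_n : F_{n-1}(X_n) \to F_{n-1}(X_{n-1})$ equals $F_{n-1}(h_n)$ for an isomorphism $h_n : X_{n-1} \to X_n$. The isomorphisms
$$\psi_n := F_n(h_n \circ \dots \circ h_{m+1}) : M_n \longrightarrow F_n(X_m) \qquad (n \geq m)$$
satisfy $\hRes_{n-1, n}(\psi_n) = \psi_{n-1} \circ \phi_n$ for $n > m$, and we use the same equation to define $\psi_{m-1}, \dots, \psi_1$. Thus $(M_n, \phi_n)_n \cong \hSW_{\lim}(X_m)$.
\end{proof}

\begin{corollary}\label{cor:Gamma}
The functors $\widehat{\Gamma}_n$ induce an equivalence $\widehat{\Gamma}_{\lim} : \hO_\infty \to \rlim \hO_n$, and $\widehat{\Gamma}_{\lim} \circ \hSW_\infty = \hSW_{\lim}$.
\end{corollary}

\begin{proof}
The functor $M \mapsto (\widehat{\Gamma}_n M)_n$ takes $\hSW_\infty(X)$ to $\hSW_{\lim}(X)$, naturally in $X$. Since $\hSW_\infty$ is essentially surjective, this functor lands in the restricted inverse limit. It is an equivalence by Theorems \ref{thm:SW} and \ref{thm:lim}.
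\end{proof}

Theorems \ref{thm:SW} and \ref{thm:lim} and Corollary \ref{cor:Gamma} together give the theorem stated in the introduction.

\end{document}
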